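\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Coexisting Automated and Human-Driven Vehicles:\\
Sharp Well-Posedness for Rough Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the mixed nonlocal-local traffic model of Colombo, Garavello and Nocita, in which $k$ classes of automated vehicles share a road with human drivers. It is known to be well posed when the human density and the derivatives of the automated densities have bounded variation. We prove that global solutions exist if all initial densities are bounded and the automated ones are almost everywhere continuous, and that they may fail to exist for general bounded data. For $k=1$, nonnegative densities and speeds, and a concave fundamental diagram, solutions are unique in this whole class and depend Lipschitz continuously on the data. For $k\ge2$, uniqueness persists with one equally rough class if the others have a modulus of continuity $\omega$ with $\int_0^1 ds/\sqrt{s\,\omega(s)}=+\infty$. For every concave modulus violating this condition we construct a counterexample to uniqueness.

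\medskip
\noindent\textbf{MSC 2020:} 35L65, 35F21, 35R09, 76A30.
\end{abstract}

\section{Introduction}

An automated vehicle (AV) can choose its speed from the traffic on a whole stretch of road, while a human driver responds to the density at one point. When both share a road, a macroscopic model has to couple nonlocal conservation laws with a local one of Lighthill--Whitham--Richards type~\cite{LW,Ri}. Colombo, Garavello and Nocita~\cite{CGN} proposed the system
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho^i+\partial_x\Big(\rho^i\,v^i_{NL}\big((\Sigma\rho+r)*\eta^i\big)\Big)=0, & i=1,\dots,k,\\[2pt]
\partial_t r+\partial_x\big(r\,v_L(\Sigma\rho+r)\big)=0 .
\end{cases}
\end{equation}
Here $\rho^1,\dots,\rho^k$ are the densities of $k$ classes of AVs, $\Sigma\rho$ is their sum, and $r$ is the density of human-driven vehicles. By~\cite[Theorems 2.3 and 2.5]{CGN}, \eqref{sys} is well posed for initial data $\rho_o\in W^{1,1}$ with $\rho_o'\in BV$ and $r_o\in L^1\cap BV$, provided $v_{NL},\eta\in C^3\cap W^{3,\infty}$ and $v_L\in C^2$. The same authors recently treated a ring road under the same regularity assumptions~\cite{CGNper}. We know of no other well-posedness result for~\eqref{sys}.

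These assumptions exclude, for instance, a platoon of AVs with sharp ends. They are also much stronger than what each equation needs on its own, since both are well posed for bounded data~\cite{KP,Kr}. Yet some restriction is unavoidable, because a thin peak of AVs can block the human drivers~\cite[Example 2.4]{CGN}. We determine this restriction. In all our results $r_o$ is merely bounded, and the data need not be integrable.

\begin{enumerate}
\item For every $k$, global solutions exist if $\rho_o$ is bounded and almost everywhere continuous (Theorem~\ref{thm:ex}). For general bounded data there may be no solution (Example~\ref{ex:non}).

\item For $k=1$, solutions are unique and depend Lipschitz continuously on the data if $\rho_o$ is continuous. For nonnegative data and non-increasing $v_L$, this extends to regulated $\rho_o$, in particular to $\rho_o\in BV$. If the flux is also unimodal, it extends to the whole class in item~1 (Theorem~\ref{thm:main}). Unimodality cannot be dropped there (Example~\ref{ex:uni}).

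\item For $k\ge2$, uniqueness holds with one class as in item~2 if the other classes have a modulus of continuity $\omega$ such that
\begin{equation}\label{osg}
\int_0^1\frac{ds}{\sqrt{s\,\omega(s)}}=+\infty .
\end{equation}
For every concave modulus violating~\eqref{osg}, uniqueness can fail (Theorem~\ref{thm:sharp}). Thus $s\,|\log s|^\beta$ guarantees uniqueness exactly for $\beta\le2$, and no H\"older or $W^{1,p}$ condition with $p<+\infty$ does.
\end{enumerate}

The proofs in~\cite{CGN} compare two human densities in $L^1$, which costs two derivatives of $\rho$. However, the AVs perceive $r$ only through a convolution, so it suffices to compare primitives of $r$ in the uniform norm. These primitives solve a Hamilton--Jacobi equation, and its comparison principle costs no derivative. Moreover, in the Lagrangian coordinates of one class of AVs, the roughness of that class is frozen and drops out of the estimate. Two rough classes cannot be frozen at once. If they slide past each other by a distance $D$, their sum develops bottlenecks of height $\omega(D)$. These hold back the human drivers, which in turn changes the speed of the AVs. The loop behaves like $D''=\omega(D)$, and~\eqref{osg} is the classical condition for $D\equiv0$ to be the only solution starting from rest.

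Several tools come from earlier work. Bressan, Guerra and Shen~\cite{BGS} compared primitives in the uniform norm to identify the vanishing viscosity limit for a given regulated coefficient. Our admissibility condition is Ishii's notion of viscosity solution for discontinuous Hamiltonians~\cite{Is}; see~\cite{BC,CS,CR} for other uniqueness results on such equations. In the comparison principle we reduce to a stationary problem, an idea of Lions and Souganidis~\cite{LS}, and we use Soner's shifted penalization~\cite{So}. The link between viscosity and entropy solutions is classical for regular fluxes~\cite{KR02}. To extend it, we combine the doubling of variables for $W^{1,1}$ coefficients~\cite{KR03} with entropy process solutions~\cite{EGH}.

Section~\ref{sec:res} states the results and Section~\ref{sec:proofs} contains the proofs.

\section{Main Results}\label{sec:res}

We write $u=\Sigma\rho+r$ and $F(s,p)=p\,v_L(s+p)$. The velocity of the $i$-th class is $v^i=v^i_{NL}(u*\eta^i)$, and $X^i(t,\cdot)$ is its flow. We assume throughout:
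\begin{description}
\item[(vNL)] $v_{NL}\in W^{2,\infty}(\R;\R^k)$.
\item[(vL)] $v_L$ is Lipschitz continuous, $v_L=V_L$ on $(-\infty,0]$ and $v_L=0$ on $[R_L,+\infty)$, for some $V_L,R_L>0$.
\item[($\boldsymbol\eta$)] $\eta\in W^{1,1}(\R;\R^k)$ and $\eta'\in BV(\R;\R^k)$.
\end{description}
Each condition asks for less smoothness than its counterpart in~\cite{CGN}. Unlike~\cite{CGN}, we ask the kernel and its derivatives to be integrable. This is automatic for compactly supported kernels. It is also immaterial for compactly supported data, since supports spread at bounded speed and $\eta$ can then be truncated.

For $a\in L^\infty(\R)$, let $a_*(x)$ and $a^*(x)$ be the essential lower and upper limits of $a$ at $x$, so that $a_*\le a\le a^*$ a.e. We call $a$ \emph{a.e.\ continuous} if $a_*=a^*$ a.e., and \emph{regulated} if it has essential one-sided limits at every point. Functions of bounded variation are regulated, and regulated functions are a.e.\ continuous. A bounded sequence $a_n$ converges to $a$ \emph{without overshoot} if
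\[
a_*(y)\le\liminf_n\,(a_n)_*(y_n)\le\limsup_n\,(a_n)^*(y_n)\le a^*(y)\qquad\text{whenever }y_n\to y .
\]
Standard mollifications converge without overshoot, and so do uniformly convergent sequences. For vector valued functions these notions are understood componentwise.

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\colon\R_+\to\R_+$ vanishing only at $0$. The space $C^\omega$ consists of the bounded functions $a$ with $|a(x)-a(x')|\le C\omega(|x-x'|)$ for some $C$. Finally, we set
\[
\norm{a}_{-1}=\sup_{x<x'}\Big|\int_x^{x'}a\Big|\le\norm{a}_{L^1}.
\]

\begin{definition}\label{def}
A \emph{solution} to~\eqref{sys} on $[0,T]$ with datum $(\rho_o,r_o)$ is a weakly$^*$ continuous map $(\rho,r)\colon[0,T]\to L^\infty(\R;\R^k\times\R)$ that equals the datum at $t=0$, solves~\eqref{sys} in the sense of distributions and is admissible in the following sense. Let the \emph{potential} $U$ be the Lipschitz function with
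\[
\partial_xU=r,\qquad\partial_tU=-F(\Sigma\rho,r),\qquad U(0,0)=0,
\]
and let $\Gamma(t,x)=\big[\sum_i\rho^i(t)_*(x),\,\sum_i\rho^i(t)^*(x)\big]$. Then, for every $\varphi\in C^1$ and at the points of $(0,T)\times\R$,
\begin{equation}\label{visc}
\begin{aligned}
\partial_t\varphi+\min_{s\in\Gamma(t,x)}F(s,\partial_x\varphi)&\le0&&\text{where $U-\varphi$ has a local maximum,}\\
\partial_t\varphi+\max_{s\in\Gamma(t,x)}F(s,\partial_x\varphi)&\ge0&&\text{where $U-\varphi$ has a local minimum.}
\end{aligned}
\end{equation}
\end{definition}

In~\cite[Definition 2.1]{CGN}, a solution is a pair in $C^0([0,T];W^{1,1}\times L^1)$ such that $\rho$ is a distributional solution and $r$ is a (bounded) Kru\v zkov solution. Definition~\ref{def} extends that notion.

\begin{proposition}\label{prop:eq}
Let $v_L\in C^2$, $\rho_o\in W^{1,1}$ and $r_o\in L^1\cap L^\infty$. Then the solutions in the sense of Definition~\ref{def} are exactly those in the sense of~\cite[Definition 2.1]{CGN}.
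\end{proposition}

\begin{theorem}\label{thm:ex}
Let $(\rho_o,r_o)$ be bounded, with $\rho_o$ a.e.\ continuous. Then~\eqref{sys} has a solution on $\R_+$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item On $[0,T]$, $\norm{(\rho,r)(t)}_{L^\infty}$ is bounded by a constant depending only on $v_{NL}$, $v_L$, $\eta$, $T$ and $\norm{(\rho_o,r_o)}_{L^\infty}$.
\item $\norm{\rho^i(t)}_{L^1}=\norm{\rho^i_o}_{L^1}$ and $\norm{r(t)}_{L^1}\le\norm{r_o}_{L^1}$, with equality if $r_o\ge0$ is integrable.
\item If $\rho_o^i\ge0$, then $\rho^i\ge0$. If $r_o\ge0$, then $r\ge0$. If $\rho_o\ge0$ and $r_o\le R_L$, then $r\le R_L$.
\end{enumerate}
\end{theorem}

To obtain uniqueness in this whole class we use a unimodality condition.
\begin{description}
\item[(U)] $v_L$ is non-increasing, and $p\mapsto F(s,p)-b\,p$ is quasi-concave on $\R_+$ for all $s\ge0$ and all $b\in v^1_{NL}(\R)$.
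\end{description}
Condition (U) holds if $v^1_{NL}\ge0$ and the fundamental diagram $q\,v_L(q)$ is concave on $[0,R_L]$, as are the Greenshields and the triangular ones. Indeed, such a diagram is an infimum of functions $\alpha q+\beta$ with $\beta\ge0$. Hence $F(s,p)=\inf\big(\alpha p+\beta p/(s+p)\big)$ is concave and nonnegative for $0\le p\le R_L-s$, while $F(s,p)=0$ for $p\ge R_L-s$.

\begin{theorem}\label{thm:main}
Let $\omega$ be a modulus satisfying~\eqref{osg}. Fix one of the following three cases, and let $\mathcal D$ be the set of bounded data $(\rho_o,r_o)$ as in that case such that $\rho_o^2,\dots,\rho_o^k\in C^\omega$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho^1_o$ is continuous.
\item $v_L$ is non-increasing, $\rho_o^1$ is regulated and $r_o\ge0$.
\item \textup{(U)} holds, $\rho_o^1$ is a.e.\ continuous, $\rho_o\ge0$ and $r_o\ge0$.
\end{enumerate}
Then there is a map $\mathcal S\colon\R_+\times\mathcal D\to\mathcal D$ with the following properties.
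\begin{enumerate}[label=\textup{\textbf{($\mathcal S$\arabic*)}}]
\item $\mathcal S_0$ is the identity and $\mathcal S_t\circ\mathcal S_{t'}=\mathcal S_{t+t'}$.
\item On every $[0,T]$, the orbit $t\mapsto\mathcal S_t(\rho_o,r_o)$ is the only solution with datum $(\rho_o,r_o)$; in cases \textup{(b)} and \textup{(c)}, the only one with $r\ge0$. It has the properties listed in Theorem~\ref{thm:ex}.
\item Let $k=1$ or $\omega(s)=s$. Any two orbits satisfy, for $t\in[0,T]$ and all $i$,
\begin{multline*}
\norm{r(t)-\hat r(t)}_{-1}+\norm{X^i(t)-\hat X^i(t)}_{L^\infty}+\big\|\rho^i\big(t,X^i(t)\big)-\hat\rho^i\big(t,\hat X^i(t)\big)\big\|_{L^\infty}\\
\le C\big(\norm{\rho_o-\hat\rho_o}_{L^\infty}+\norm{r_o-\hat r_o}_{-1}\big).
\end{multline*}
Here $C$ depends only on $v_{NL}$, $v_L$, $\eta$, $T$, the $L^\infty$ norms of the two data and the Lipschitz constants of $\rho^2_o,\dots,\rho^k_o$.
\item Let $(\rho_{o,n},r_{o,n})$ and $(\rho_o,r_o)$ be in $\mathcal D$. If $\rho_{o,n}\to\rho_o$ without overshoot and $r_{o,n}\to r_o$ weakly$^*$, then $\rho_n(t)\to\rho(t)$ in $L^1_{\rm loc}$ and $r_n(t)\to r(t)$ weakly$^*$, for every $t$.
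\end{enumerate}
\end{theorem}

When both sets of hypotheses hold, Proposition~\ref{prop:eq} shows that $\mathcal S$ extends the semigroup of~\cite{CGN}. The norms in ($\mathcal S$3) are weaker than the $W^{1,1}\times L^1$ norm used there, but the constant involves no total variation. By ($\mathcal S$4), the solution with a discontinuous datum is the limit of the solutions with mollified data. The peaks in~\cite[Example 2.4]{CGN} are excluded because they overshoot. Periodic data give periodic orbits, so the theorem also covers the ring road. The proofs are unchanged if, as in~\cite{CGNper}, each observed class has its own kernel. Kernels with jumps are not covered.

Condition~\eqref{osg} is optimal.

\begin{theorem}\label{thm:sharp}
Let $k\ge2$ and let $\omega$ be a modulus violating~\eqref{osg}. Then there exist
\begin{itemize}
\item smooth, nonnegative, non-increasing speed laws and smooth, nonnegative, compactly supported kernels, satisfying both our hypotheses and those of~\cite{CGN};
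\item a nonnegative, compactly supported datum with $\rho_o\in C^\omega\cap W^{1,1}$, with $\Sigma\rho_o$ and $r_o$ smooth, and with $\Sigma\rho_o+r_o<R_L$;
\end{itemize}
such that~\eqref{sys} has two distinct solutions on some interval $[0,T]$. Both are also solutions in the sense of~\cite{CGN}. If $\omega(s)=s\,|\log s|^3$ near $0$, then $\rho_o\in W^{1,p}$ for all $p<+\infty$.
\end{theorem}

The next two examples show that a.e.\ continuity is needed in Theorem~\ref{thm:ex}, and that unimodality is needed in case~(c). In both, $k=1$ and $v_{NL}\equiv0$, so that $\rho(t)=\rho_o$.

\begin{example}\label{ex:non}
Let $E\subset(0,1)$ be open and let $\rho_o=R_L\mathbf 1_E$. If $|\partial E|=0$, then Theorem~\ref{thm:ex} applies. If $|\partial E|>0$, take $r_o=\bar r\,\mathbf 1_{\partial E}$, where $\bar r\in(0,R_L)$ and $v_L(\bar r)\neq0$. We claim that there is no bounded distributional solution with $r\ge0$. The flux of such a solution would vanish on $E$. Since its potential $U$ is Lipschitz continuous, $U(t,x)=U(0,x)$ for all $x\in\overline E$. Hence $\partial_tU=0$ and $r=\partial_xU=\bar r$ a.e.\ in $(0,T)\times\partial E$. But $\rho=0$ there, so that $\partial_tU=-\bar r\,v_L(\bar r)\ne0$.
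\end{example}

\begin{example}\label{ex:uni}
Take a smooth non-increasing $v_L$, with $v_L'<0$ on $[1,6]$, such that $F(1,\cdot)$ is larger than $1$ on $[1,2)$, equal to $1$ on $[2,3]$ and smaller than $1$ on $(3,4]$. For a small $\eps>0$,
\[
F(1+\eps,1)>1,\quad F(1-\eps,\cdot)>1\text{ on }[1,3],\quad F(1-\eps,4)<1,\quad F(1+\eps,\cdot)<1\text{ on }[2,4].
\]
A small $C^1$ perturbation of $v_L$ in $(2,5)$ preserves these inequalities and monotonicity, and gives in addition $F(1,2)<1<F(1,3)$. All six inequalities then hold with a margin $\theta>0$.

Let $\rho_o=1+\eps\sin(1/x)$ and $r_o=1$ for $x<0$, and let $\rho_o=1$ and $r_o=3$ for $x>0$. Define regulated data $\rho_{o,n}^\pm$ by replacing $\rho_o$ with $1\pm\eps$ on $(-1/n,0)$, and let $U_n^\pm$ be the potentials of the corresponding orbits. The function $\min\{4x,2x\}-(1-\theta)t$ satisfies the first inequality in~\eqref{visc} for $\rho_{o,n}^+$. The function $\max\{x,3x\}-(1+\theta)t$ satisfies the second one for $\rho^-_{o,n}$. By Lemma~\ref{lem:cp} below,
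\[
U_n^-(t,0)\le-(1+\theta)t,\qquad U_n^+(t,0)\ge-(1-\theta)t .
\]
Both sequences $\rho_{o,n}^\pm$ converge to $\rho_o$ without overshoot. Lemma~\ref{lem:comp} thus yields two distinct nonnegative solutions with datum $(\rho_o,r_o)$, although $\rho_o$ is discontinuous at one point only.
\end{example}

\section{Analytical Proofs}\label{sec:proofs}

The letter $C$ denotes constants that may change from line to line. We use freely the elementary properties of viscosity solutions~\cite{CEL}. In particular, viscosity inequalities hold pointwise wherever the function is differentiable.

\subsection{The Nonlocal Problem}

By ($\eta$), for $u\in L^\infty$ and $\Psi\in W^{1,\infty}$,
\begin{equation}\label{conv}
\norm{u*\eta^i}_{W^{2,\infty}}\le C\norm{u}_{L^\infty},\qquad\norm{\Psi'*\eta^i}_{W^{1,\infty}}\le C\norm{\Psi}_{L^\infty}.
\end{equation}
Moreover, if $u_n\to u$ weakly$^*$, then $u_n*\eta^i\to u*\eta^i$ in $C^1_{\rm loc}$.

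\begin{lemma}\label{lem:nl}
Let $u\colon[0,T]\to L^\infty$ be weakly$^*$ continuous and let $v^i=v^i_{NL}(u*\eta^i)$. Then $(t,y)\mapsto(t,X^i(t,y))$ is a bi-Lipschitz $C^1$ diffeomorphism of $[0,T]\times\R$. The Jacobian
\[
J^i(t,y)=\partial_yX^i(t,y)=\exp\int_0^t\partial_xv^i\big(\tau,X^i(\tau,y)\big)\,d\tau
\]
and its reciprocal are Lipschitz maps from $[0,T]$ into $W^{1,\infty}$. All bounds depend on $u$ only through $\norm{u}_{L^\infty}$. The only bounded solution to $\partial_t\rho^i+\partial_x(\rho^iv^i)=0$ with datum $\rho_o^i$ is given by
\begin{equation}\label{char}
\rho^i\big(t,X^i(t,y)\big)=\rho_o^i(y)/J^i(t,y),
\end{equation}
and the same identity holds for the lower and upper limits. If $\rho_o^i$ is nonnegative, continuous, regulated, a.e.\ continuous or in $C^\omega$, then so is $\rho^i(t)$. If $\rho_o^i\in W^{1,1}$, then $\rho^i\in C^0([0,T];W^{1,1})$.
\end{lemma}

\begin{proof}
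By~\eqref{conv} and (vNL), $v^i$ and $\partial_xv^i$ are continuous and $v^i(t)$ is bounded in $W^{2,\infty}$. The statements on the flow and~\eqref{char} then follow from the classical theory of the linear continuity equation. The listed properties are preserved by bi-Lipschitz changes of variable and by multiplication with $1/J^i$. Finally, $\rho^i(t)$ and $\partial_x\rho^i(t)$ are the push-forwards by $X^i(t)$ of $\rho_o^i$ and $\partial_y(\rho_o^i/J^i(t))$. For $\rho^i_o\in W^{1,1}$, they are therefore continuous in $t$ with values in $L^1$.
\end{proof}

We denote by $Y^i(t,\cdot)$ the inverse of $X^i(t,\cdot)$. If $P^i$ is a primitive of $\rho_o^i$, then $P^i(Y^i(t,\cdot))$ is a primitive of $\rho^i(t)$.

\subsection{The Local Problem}

\begin{lemma}[Comparison principle]\label{lem:cp}
Let $a\in L^\infty(\R)$ take values in a compact interval $S$. Let $h(t,y,s,p)$ be continuous on $[0,T]\times\R\times S\times\R$, non-increasing in $s$ and uniformly Lipschitz continuous in $p$. Assume that either
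\begin{enumerate}[label=\textup{(\roman*)}]
\item $a$ is regulated, or
\item $a$ is a.e.\ continuous and $h$ is quasi-concave in $p$.
\end{enumerate}
Let $\gamma\in C^0([0,T])$, and let the Lipschitz functions $W,\hat W$ satisfy, in the viscosity sense,
\[
\partial_tW+h\big(t,y,a^*(y),\partial_yW\big)\le\gamma(t),\qquad\partial_t\hat W+h\big(t,y,a_*(y),\partial_y\hat W\big)\ge-\gamma(t).
\]
Then $\sup_y(W-\hat W)(t,y)\le\sup_y(W-\hat W)(0,y)+2\int_0^t\gamma$ for all $t\in[0,T]$.
\end{lemma}

Continuous Hamiltonians $h(t,y,p)$ are included: take $a\equiv0$.

\begin{proof}
Adding functions of $t$ to $W$ and $\hat W$, we may assume that $\gamma=0$ and that $W\le\hat W$ at $t=0$. Suppose that $W>\hat W$ somewhere. Let $L\ge1$ be a Lipschitz constant of $h$ in $p$, and replace $W$ by
\[
W-\frac{5\theta T^2}{T-t}-\frac\theta L\sqrt{1+y^2}.
\]
For small $\theta>0$ we still have $W>\hat W$ somewhere, and $W$ now satisfies its inequality with right-hand side $-4\theta$.

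\step{Step 1. Reduction to a stationary problem.}
The function
\[
\Phi(t,t',y)=W(t,y)-\hat W(t',y)-\frac{(t-t')^2}{2\eps}
\]
attains its maximum at some $(t_\eps,t'_\eps,y_\eps)$. Along a sequence $\eps\to0$ these points converge to $(t_0,t_0,y_0)$, with $0<t_0<T$. Set $h_0(s,p)=h(t_0,y_0,s,p)$. Choose a neighborhood of $(t_0,y_0)$ in $(0,T)\times\R$ where $|h-h_0|\le\theta/2$ for all $s\in S$ and all $p$ bounded by the Lipschitz constants of $W$ and $\hat W$ in $y$. Fix $\eps$ so that $(t_\eps,y_\eps)$ and $(t_\eps',y_\eps)$ are interior to it. With $q=(t_\eps-t'_\eps)/\eps$, define the Lipschitz functions
\[
z(y)=\max_t\Big[W(t,y)-qt-\tfrac2\eps(t-t_\eps)^2\Big],\qquad
\hat z(y)=\min_{t'}\Big[\hat W(t',y)-qt'+\tfrac2\eps(t'-t'_\eps)^2\Big].
\]
Expanding $(t-t')^2$ at $(t_\eps,t'_\eps)$ shows that the difference of the two brackets is at most
\[
\Phi(t,t',y)+\text{const}-\tfrac1\eps\big((t-t_\eps)^2+(t'-t'_\eps)^2\big),
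\]
with equality at $(t_\eps,t'_\eps,y_\eps)$. Hence $z-\hat z$ is maximal at $y_\eps$, and for $y=y_\eps$ the only extremizers are $t_\eps$ and $t'_\eps$. For $y$ in a small open interval $N\ni y_\eps$, the extremizers are then so close to $t_\eps$ and $t'_\eps$ that $\frac4\eps|t-t_\eps|$ and $\frac4\eps|t'-t'_\eps|$ are at most $\theta/2$. A test function for $z$ or $\hat z$ yields one for $W$ or $\hat W$ at the extremizer. With $c=-q-2\theta$ we obtain, in the viscosity sense on $N$,
\begin{equation}\label{stat}
h_0(a^*,z')\le c-\theta,\qquad h_0(a_*,\hat z')\ge c+\theta .
\end{equation}

\step{Step 2. Case (i).}
Let $\kappa=1$ if $a(y_\eps+)\ge a(y_\eps-)$, and let $\kappa=-1$ otherwise. For small $\lambda>0$, let $(y,y')$ maximize
\[
z(y)-\hat z(y')-(y-y_\eps)^2-(y'-y-\kappa\lambda)^2/\lambda^2
\]
on a compact neighborhood of $(y_\eps,y_\eps)$ in $N\times N$, and set $\xi=y'-y-\kappa\lambda$. Comparing with the point $(y_\eps,y_\eps+\kappa\lambda)$ gives $(y-y_\eps)^2+\xi^2/\lambda^2\le C(\lambda+|\xi|)$. So, as $\lambda\to0$, we have $y,y'\to y_\eps$ and eventually $\kappa(y'-y)>0$. By the choice of $\kappa$, it follows that $a^*(y)\le a_*(y')+o(1)$. The slope $p=-2\xi/\lambda^2$ is bounded by the Lipschitz constant of $\hat z$. Since $h_0$ is non-increasing in $s$, \eqref{stat} gives the contradiction
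\[
2\theta\le h_0\big(a_*(y'),p\big)-h_0\big(a^*(y),p+2(y-y_\eps)\big)\le o(1).
\]

\step{Step 3. Case (ii).}
At a.e.\ $y\in N$ we have $a_*=a^*=a$, and~\eqref{stat} holds pointwise. Choose such points $y_n$ with $a(y_n)\to\bar s=\operatorname{ess\,sup}_Na$ and $\hat z'(y_n)\to\bar p$. Then $h_0(\bar s,\bar p)\ge c+\theta$, and by monotonicity
\[
h_0\big(a^*(y),\bar p\big)\ge c+\theta\qquad\text{for every }y\in N .
\]
By~\eqref{stat}, $z(y)-\bar py$ has no local maximum in $N$. Hence there is $\bar y\in\overline N$ such that $z'\le\bar p$ a.e.\ to the left of $\bar y$ and $z'\ge\bar p$ a.e.\ to its right. For a.e.\ $y$, the set $\{p:h_0(a(y),p)\ge c+\theta\}$ is an interval containing $\bar p$ and $\hat z'(y)$, but not $z'(y)$. Therefore $z'<\hat z'$ a.e.\ to the left of $\bar y$ and $z'>\hat z'$ a.e.\ to its right. So $z-\hat z$ has no maximum point in $N$, contradicting Step~1.
\end{proof}

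\begin{lemma}[Continuous coefficient]\label{lem:loc}
Let $\sigma$ be bounded and continuous on $[0,T]\times\R$, and let $U_o$ be a primitive of $r_o\in L^\infty$. Then $\partial_tU+F(\sigma,\partial_xU)=0$ has a unique Lipschitz viscosity solution with $U(0)=U_o$. With $r=\partial_xU$,
\begin{equation}\label{locb}
\norm{r}_{L^\infty}\le\max\big\{\norm{r_o}_{L^\infty},R_L+\norm{\sigma}_{L^\infty}\big\},\qquad
\norm{U(t)-U_o}_{L^\infty}\le\norm{v_L}_{L^\infty}\norm{r_o}_{L^\infty}\,t,
\end{equation}
and $\norm{r(t)}_{L^1}\le\norm{r_o}_{L^1}$. If $r_o\ge0$, then $r\ge0$. If $\sigma\ge0$ and $r_o\le R_L$, then $r\le R_L$.
\end{lemma}

\begin{proof}
Mollify $\sigma$ and $r_o$, and approximate $v_L$ uniformly by $C^2$ functions satisfying (vL) with the same $V_L$ and $R_L$. Let $r_\eps$ solve the resulting parabolic equation
\begin{equation}\label{par}
\partial_tr_\eps+\partial_xF_\eps(\sigma_\eps,r_\eps)=\eps\,\partial^2_{xx}r_\eps .
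\end{equation}
The constants $0$ and $\pm M$, for $M\ge R_L+\norm\sigma_{L^\infty}$, solve~\eqref{par}, and so does $R_L$ if $\sigma\ge0$. The parabolic comparison principle and $L^1$ contraction thus give for $r_\eps$ all the bounds claimed for $r$. The potentials $U_\eps$ solve $\partial_tU_\eps+F_\eps(\sigma_\eps,\partial_xU_\eps)=\eps\,\partial_{xx}^2U_\eps$ and are uniformly Lipschitz in $x$. By Duhamel's formula,
\[
|U_\eps(t,x)-U_\eps(t',x)|\le C\big(|t-t'|+\sqrt{\eps|t-t'|}\big).
\]
So a subsequence converges locally uniformly to a Lipschitz viscosity solution. Uniqueness follows from Lemma~\ref{lem:cp}. The same lemma gives the second bound in~\eqref{locb}, since $U_o\pm\norm{v_L}_{L^\infty}\norm{r_o}_{L^\infty}t$ are a supersolution and a subsolution.
\end{proof}

\begin{lemma}[Entropy solutions]\label{lem:kr}
Let $v_L\in C^2$, $\sigma\in C^0([0,T];W^{1,1})$ and $r_o\in L^1\cap L^\infty$. Then the function $r$ of Lemma~\ref{lem:loc} belongs to $C^0([0,T];L^1)$. It is the only Kru\v zkov solution in this space to $\partial_tr+\partial_xF(\sigma,r)=0$ with datum $r_o$.
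\end{lemma}

\begin{proof}
Set $Q(s,p,p')=\sgn(p-p')\big(F(s,p)-F(s,p')\big)$. Both $Q$ and $\partial_sQ$ are locally Lipschitz. Following~\cite{EGH}, call \emph{process solution} a bounded function $z(t,x,\alpha)$, $\alpha\in(0,1)$, such that $\iint|z|\,dx\,d\alpha$ is essentially bounded in $t$ and
\begin{multline*}
\iiint\Big(|z-\kappa|\,\partial_t\varphi+Q(\sigma,z,\kappa)\,\partial_x\varphi-\sgn(z-\kappa)\,\partial_sF(\sigma,\kappa)\,\partial_x\sigma\,\varphi\Big)\,d\alpha\,dx\,dt\\
+\int|r_o-\kappa|\,\varphi(0,x)\,dx\ge0
\end{multline*}
for all $\kappa\in\R$ and all nonnegative $\varphi\in C^1_c([0,T)\times\R)$. Such a function attains $r_o$ in $L^1_{\rm loc}$. A Kru\v zkov solution in $C^0([0,T];L^1)$ is a process solution independent of $\alpha$.

In~\eqref{par} we may take $F_\eps=F$ and $\sigma_\eps\to\sigma$ in $C^0([0,T];W^{1,1})$. A subsequence of $r_\eps$ then generates a process solution $z$ with $\int_0^1z\,d\alpha=r$. Indeed, one passes to the limit in the entropy inequalities for smooth convex symmetric approximations of $|\cdot-\kappa|$, and then removes the smoothing.

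Let $z,\hat z$ be two process solutions and let $\zeta$ be a mollifier. A superscript $\lambda$ denotes evaluation at $x-\lambda\xi$, and $\langle\cdot\rangle$ denotes integration in the two parameters $\alpha$. Double the variables as in~\cite{EGH,Kr}, with space kernel $\lambda^{-1}\zeta((x-y)/\lambda)$. The two source terms add up to
\[
\sgn(z-\hat z^\lambda)\big(\partial_sF(\sigma^\lambda,z)\,\partial_x\sigma^\lambda-\partial_sF(\sigma,\hat z^\lambda)\,\partial_x\sigma\big)=\partial_sQ(\sigma,z,\hat z^\lambda)\,\partial_x\sigma+O(R_\lambda),
\]
where $R_\lambda=|\partial_x\sigma-\partial_x\sigma^\lambda|+|\partial_x\sigma|\,|\sigma-\sigma^\lambda|$. Let the time kernel concentrate, and remove the space cutoff using integrability. For a.e.\ $t$ we get
\begin{equation}\label{dbl}
\iint\zeta\,\langle|z-\hat z^\lambda|\rangle(t)\,dx\,d\xi\le\iint\zeta\,|r_o-r_o^\lambda|\,dx\,d\xi+\int_0^T\!\!\int\Big(|E_\lambda|+C\int\zeta R_\lambda\,d\xi\Big)dx\,dt,
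\end{equation}
where
\[
E_\lambda=\int\Big\langle\frac{Q(\sigma,z,\hat z^\lambda)-Q(\sigma^\lambda,z,\hat z^\lambda)}\lambda\,\zeta'(\xi)+\partial_sQ(\sigma,z,\hat z^\lambda)\,\partial_x\sigma\,\zeta(\xi)\Big\rangle\,d\xi .
\]
As $\lambda\to0$, we have $R_\lambda\to0$, $\hat z^\lambda\to\hat z$ and $(\sigma-\sigma^\lambda)/\lambda\to\xi\,\partial_x\sigma$ in $L^1$. Hence, in $L^1$,
\[
E_\lambda\to\langle\partial_sQ(\sigma,z,\hat z)\rangle\,\partial_x\sigma\int(\xi\zeta'+\zeta)\,d\xi=0 .
\]
So the right-hand side of~\eqref{dbl} tends to $0$. It follows that every process solution is independent of $\alpha$ and equals $r$.

Finally, \eqref{dbl} with $z=\hat z=r$ and the weak$^*$ continuity of $r$ show that the mollifications in $x$ of $r(t)$ converge to $r(t)$ in $L^1$, uniformly in $t$. By the equation, each of them is Lipschitz in $t$ with values in $L^1$. Thus $r\in C^0([0,T];L^1)$.
\end{proof}

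\begin{proof}[Proof of Proposition~\ref{prop:eq}]
With either definition, $\sigma=\Sigma\rho$ belongs to $C^0([0,T];W^{1,1})$; for Definition~\ref{def} this follows from Lemma~\ref{lem:nl}. Hence $\Gamma=\{\sigma\}$, and by Lemmas~\ref{lem:loc} and~\ref{lem:kr} the two conditions on $r$ single out the same function.
\end{proof}

\subsection{Stability Property of Solutions}

A \emph{solution with delay} $\tau\ge0$ is defined as in Definition~\ref{def}, with the velocities $v^i(t)=v^i_{NL}\big(u((t-\tau)^+)*\eta^i\big)$.

\begin{lemma}\label{lem:comp}
Let $(\rho_n,r_n)$ be uniformly bounded solutions on $[0,T]$ with delays $\tau_n\to0$. Assume that $r_n(0)\to r_o$ weakly$^*$ and that $\rho_n(0)\to\rho_o$ without overshoot, where $\rho_o$ is a.e.\ continuous. Then a subsequence converges to a solution with datum $(\rho_o,r_o)$, in the following sense: the potentials and the flows converge locally uniformly, and for every $t$ we have $\rho_n(t)\to\rho(t)$ a.e.\ and $r_n(t)\to r(t)$ weakly$^*$.
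\end{lemma}

\begin{proof}
The functions $U_n$, $X_n^i$, $Y^i_n$, $J_n^i$ and $1/J^i_n$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to $U$, $X^i$, $Y^i$, $J^i=\partial_yX^i$ and $1/J^i$. Set $r=\partial_xU$ and define $\rho$ by~\eqref{char}. Each $\rho(t)$ is a.e.\ continuous.

Let $t_n\to t$. Then $r_n(t_n)\to r(t)$ weakly$^*$. By~\eqref{char}, $\rho_n(t_n)\to\rho(t)$ without overshoot, hence a.e. It follows that $v^i_n(t)\to v^i_{NL}(u(t)*\eta^i)$ locally uniformly. So $X^i$ is the flow of this field, and the equations for $\rho$ hold.

Moreover, if $(t_n,x_n)\to(t,x)$ and $s_n\in\Gamma_n(t_n,x_n)$, then every limit point of $s_n$ lies in $\Gamma(t,x)$. The usual argument with strict local extrema therefore shows that $U$ satisfies~\eqref{visc}. At a.e.\ point, $U$ is differentiable and $\Gamma=\{\Sigma\rho\}$, so that $\partial_tU+F(\Sigma\rho,r)=0$. Hence $r$ is a distributional solution with potential $U$.
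\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}

We use Tonelli's method. Let $\rho_{o,n}$ be mollifications of $\rho_o$. A solution with delay $1/n$ and datum $(\rho_{o,n},r_o)$ is built by induction. If it is known up to time $j/n$, then the velocities are known up to time $(j+1)/n$. On this larger interval Lemma~\ref{lem:nl} gives a bounded continuous $\rho_n$, and Lemma~\ref{lem:loc} then gives $r_n$.

A primitive of $u_n(t)$ is $\Psi_n(t)=\sum_iP^i_n(Y^i_n(t,\cdot))+U_n(t)$. Since $|Y^i_n(t,x)-x|\le\norm{v_{NL}}_{L^\infty}t$, the second bound in~\eqref{locb} gives $\norm{\Psi_n(t)-\Psi_n(0)}_{L^\infty}\le Ct$. Applying~\eqref{conv} to $u_n(t)=u_n(0)+\partial_x(\Psi_n(t)-\Psi_n(0))$, we obtain
\[
\norm{\partial_xv_n^i(t)}_{L^\infty}\le C(1+t),
\]
where $C$ depends only on $v_{NL}$, $v_L$, $\eta$ and $\norm{(\rho_o,r_o)}_{L^\infty}$. Now~\eqref{char} bounds $\rho_n$ on $[0,T]$ uniformly in $n$, and~\eqref{locb} bounds $r_n$.

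Lemma~\ref{lem:comp} and a diagonal argument give a solution on $\R_+$ satisfying~(i). The statements on $\rho$ in (ii) and (iii) follow from~\eqref{char}. Those on $r$ pass to the limit from Lemma~\ref{lem:loc}. If $r_o\ge0$ is integrable, then $r$ and its flux are integrable, so $\int r\,dx$ is conserved. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $(\rho,r)$ and $(\hat\rho,\hat r)$ be solutions on $[0,T]$ with data in $\mathcal D$, and with $r,\hat r\ge0$ in cases (b) and (c). Assume that $\norm{r_o-\hat r_o}_{-1}<+\infty$. If $k=1$, take $\omega(s)=s$. The constants below depend on the solutions only through their $L^\infty$ norms and the $C^\omega$ seminorms of $\rho_o^2,\dots,\rho_o^k$. Set
\begin{gather*}
W(t,y)=U\big(t,X^1(t,y)\big),\qquad\hat W(t,y)=\hat U\big(t,\hat X^1(t,y)\big),\qquad\delta=\norm{\rho_o-\hat\rho_o}_{L^\infty},\\
d(t)=\sum_i\Big(\norm{X^i(t)-\hat X^i(t)}_{L^\infty}+\norm{J^i(t)-\hat J^i(t)}_{L^\infty}\Big),\qquad e(t)=\norm{W(t)-\hat W(t)}_{L^\infty}.
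\end{gather*}
The functions $d$ and $e$ are continuous, $d(0)=0$ and $e(0)\le\norm{r_o-\hat r_o}_{-1}$. Moreover,
\begin{equation}\label{YU}
\norm{Y^i(t)-\hat Y^i(t)}_{L^\infty}\le Cd(t),\qquad\norm{U(t)-\hat U(t)}_{L^\infty}\le e(t)+Cd(t).
\end{equation}

\step{Step 1. Estimate on the flows.}
By~\eqref{char},
\[
u-\hat u=\sum_i(\rho_o^i-\hat\rho_o^i)(Y^i)\,\partial_xY^i+\partial_x\Big(\sum_i\big(\hat P^i(Y^i)-\hat P^i(\hat Y^i)\big)+U-\hat U\Big).
\]
Then~\eqref{conv}, \eqref{YU} and (vNL) give
\begin{equation}\label{vv}
\norm{v^i(t)-\hat v^i(t)}_{W^{1,\infty}}\le C(\delta+d+e).
\end{equation}
We have $\partial_tX^i=v^i(t,X^i)$ and $\partial_tJ^i=\partial_xv^i(t,X^i)\,J^i$, with $v^i$ bounded in $W^{2,\infty}$. Hence
\begin{equation}\label{dest}
d(t)\le C\int_0^t(\delta+d+e)\,d\tau .
\end{equation}

\step{Step 2. Estimate on the potentials.}
Define
\begin{gather*}
b(t,y)=v^1\big(t,X^1(t,y)\big),\qquad m(t,y)=\sum_{i\ge2}\rho^i\big(t,X^1(t,y)\big),\\
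g(J,b,m,s,p)=F\Big(\frac sJ+m,\frac pJ\Big)-b\,\frac pJ .
\end{gather*}
The functions $b$ and $m$ are continuous, and $g$ is locally Lipschitz on $\{J>0\}$. Write $a=\rho_o^1$, and change variables in~\eqref{visc} through the $C^1$ diffeomorphism $x=X^1(t,y)$. By~\eqref{char}, in the viscosity sense,
\begin{equation}\label{lag}
\begin{aligned}
\partial_tW+\min_{a_*(y)\le s\le a^*(y)}g(J^1,b,m,s,\partial_yW)&\le0,\\
\partial_tW+\max_{a_*(y)\le s\le a^*(y)}g(J^1,b,m,s,\partial_yW)&\ge0 .
\end{aligned}
\end{equation}
The function $\hat W$ satisfies the same inequalities with $\hat J^1$, $\hat b$, $\hat m$ and $\hat a=\hat\rho^1_o$.

We compare the coefficients at the same point $(t,y)$. Clearly $|a^*-\hat a^*|\le\delta$, $|a_*-\hat a_*|\le\delta$ and $|J^1-\hat J^1|\le d$. By~\eqref{vv}, $|b-\hat b|\le C(\delta+d+e)$. For $i\ge2$, the labels $Y^i(t,X^1(t,y))$ and $\hat Y^i(t,\hat X^1(t,y))$ differ by at most $Cd$. Since $\omega$ is concave and $d$ is bounded, $\omega(Cd)\le C\omega(d)$ and $d\le C\omega(d)$. So~\eqref{char} gives $|m-\hat m|\le C(\delta+\omega(d))$. The modulus of continuity of $\rho_o^1$ does not enter any of these bounds.

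The slopes $\partial_yW$ and $\partial_y\hat W$, and hence those of all test functions at contact points, lie in a compact interval. In cases (b) and (c) we take it of the form $[0,C]$. Let $\Pi$ be the projection onto this interval and set
\[
h(t,y,s,p)=g\big(J^1(t,y),b(t,y),m(t,y),s,\Pi p\big).
\]
In cases (b) and (c), $h$ is non-increasing in $s$. In case (c) it is also quasi-concave in $p$, by (U). In case (a) we use instead the continuous Hamiltonian $h(t,y,a(y),p)$. In each case, by~\eqref{lag}, both $W$ and $\hat W$ satisfy both inequalities of Lemma~\ref{lem:cp} with $\gamma=C(\delta+e+\omega(d))$. Applying the lemma twice, we get
\begin{equation}\label{eest}
e(t)\le e(0)+C\int_0^t\big(\delta+e+\omega(d)\big)\,d\tau .
\end{equation}

\step{Step 3. Uniqueness.}
Let the two data coincide. Gronwall's lemma, applied to~\eqref{dest} and to~\eqref{eest}, gives $d(t)\le C\int_0^te$ and $e(t)\le C\int_0^t\omega(d)$. Hence
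\[
d(t)\le A(t):=C\int_0^t\int_0^\tau\omega\big(d(\tau')\big)\,d\tau'\,d\tau .
\]
We have $A(0)=A'(0)=0$, $A'\ge0$ and $A''\le C\omega(A)$. Multiplying by $A'$ and integrating, we find $A'\le\sqrt{2CA\,\omega(A)}$. By~\eqref{osg} and Osgood's lemma, $A\equiv0$. So $d\equiv e\equiv0$, and the two solutions coincide.

\step{Step 4. Definition and properties of $\mathcal S$.}
Define $\mathcal S_t(\rho_o,r_o)$ as the value at time $t$ of the solution given by Theorem~\ref{thm:ex}. It belongs to $\mathcal D$ by Lemma~\ref{lem:nl} and Theorem~\ref{thm:ex}(iii). Step~3 proves ($\mathcal S$2). It also proves ($\mathcal S$1), because a time translate of a solution is a solution.

If $\omega(s)=s$, then~\eqref{dest}, \eqref{eest} and Gronwall's lemma give $d+e\le C(\delta+e(0))$. Together with~\eqref{char}, \eqref{YU} and Theorem~\ref{thm:ex}(i), this proves ($\mathcal S$3). Finally, ($\mathcal S$4) follows from Theorem~\ref{thm:ex}(i), Lemma~\ref{lem:comp} and the uniqueness of the limit. \qed

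\subsection{Proof of Theorem~\ref{thm:sharp}}

We may take $k=2$, leaving the other classes empty. The modulus $\min\{\omega(s),s^{3/4}\}$ also violates~\eqref{osg}, so we may assume that $\omega(s)\le s^{3/4}$. Set $d_n=4^{-n}/2$. By concavity $\omega(d_{n+1})\ge\omega(d_n)/4$, and the failure of~\eqref{osg} implies that
\begin{equation}\label{ser}
\sum_n\sqrt{d_n/\omega(d_n)}<+\infty .
\end{equation}

\step{Step 1. The datum and the coefficients.}
Let $K\subset[0,1]$ be the Smith--Volterra--Cantor set. At stage $n\ge1$ of its construction, an open \emph{gap} of length $4^{-n}=2d_n$ is removed from the middle of each of the $2^{n-1}$ remaining intervals. This leaves $2^n$ intervals of equal length, between $2^{-n-1}$ and $2^{-n}$. Define
\[
f(x)=\omega\big(\operatorname{dist}(x,K)\big)\ \text{ on }[0,1],\qquad f=0\ \text{ elsewhere}.
\]
Then $f\in C^\omega$ and $0\le f\le1/4$. Summing over the gaps gives $f\in W^{1,1}$, with $\norm{f'}_{L^1}=\sum_n2^n\omega(d_n)<+\infty$. If $\omega(s)=s\,|\log s|^3$ near $0$, then $\norm{f'}^p_{L^p}\le C_p\sum_n2^{-n}n^{3p}<+\infty$. Set $\mu=\int f>0$. Take $\chi\in C_c^\infty(\R;[0,1])$ with $\chi=1$ on $[-13,13]$, and let
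\begin{equation}\label{dat}
\rho_o^1=f,\qquad\rho_o^2=\chi-f,\qquad r_o=\chi .
\end{equation}
We choose smooth nonnegative coefficients, with non-increasing speed laws, such that:
\begin{itemize}
\item $v_L$ satisfies (vL) with $R_L=3$, and $v_L(q)\le5-q$ on $[0,5]$, with equality at $q=2$;
\item $\eta^1=\eta^2$ is supported in $[-10,10]$, has integral $1$ and equals $\frac1{16}+\frac x{100}$ on $[-4,4]$;
\item $v^2_{NL}\equiv2$, while $v^1_{NL}$ takes values in $[1,3]$, is constant near $\pm\infty$ and satisfies $v^1_{NL}(2+q)=2-100\,q$ for $|q|\le1/200$.
\end{itemize}
From now on the space variable is $\xi=x-2t$. In this frame $\rho^2=\chi-f$ at all times. The small time $T\le1/4$ and the constants $C$ depend only on $f$ and on the coefficients.

A first solution has $\rho^1=f$ at all times, with $r$ given by Lemma~\ref{lem:loc} for $\sigma=\chi$. Indeed, by Lemma~\ref{lem:kr} and the finite speed of propagation of entropy solutions, $r=1$ on $[-12,12]$ for $t\le T$. Hence $u*\eta^1=2$ and $v^1=2$ on the support of $f$.

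\step{Step 2. The shifted problem.}
Fix $D_o\in(0,1/4]$ and replace $\rho_o^1$ by $f(\cdot+D_o)$ in~\eqref{dat}. Let $(\rho,r)$ be a solution given by Theorem~\ref{thm:ex}, so that $0\le r\le3$. Since $|v^1-2|\le1$, the support of $\rho^1(t)$ stays in $[-1,2]$. Hence $\Sigma\rho=1$ on $[-13,13]\setminus[-1,2]$. By finite speed of propagation, $r=1$ on $[-12,12]\setminus[-2,3]$ for $t\le T$.

Integrals and norms in $\xi$ are henceforth taken over $[-2,3]$. Let $W$ be the Lipschitz function on $[0,T]\times[-12,12]$ with
\[
W(0,\cdot)=0,\qquad\partial_\xi W=w:=r-1,\qquad\partial_tW=1-r\,\big(v_L(u)-2\big).
\]
Since $v_L(2)=3$, $W$ vanishes at $\xi=-2$ and $\xi=3$. So $u-2=(\rho^1-f)+w$ has zero integral. For $\xi\in[-1,2]$, the choice of $\eta^1$ then gives
\[
(u*\eta^1)(t,\xi)=2-\frac1{100}\int\xi'\,\big(u(t,\xi')-2\big)\,d\xi',
\]
which does not depend on $\xi$. The first class therefore moves rigidly: $\rho^1(t,\xi)=f(\xi+D(t))$, with $D\in C^1$, $D(0)=D_o$ and $|D|\le1/2$. With $I(t)=\int W(t,\xi)\,d\xi$, the last integral equals $-\mu D-I$. Since $|I|\le Ct$, we have $|\mu D+I|\le1/2$ for small $T$. The choice of $v^1_{NL}$ yields
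\begin{equation}\label{ode}
D'=\mu D+I .
\end{equation}

Set $s(t,\xi)=f(\xi+D(t))-f(\xi)$. Then $|s|\le1$, $\int s\,d\xi=0$ and $\norm s_{L^2}^2\le\norm{s}_{L^1}\le C|D|$. Since $u=2+s+w\in[0,5]$, the choice of $v_L$ gives, a.e.\ in $(0,T)\times(-2,3)$,
\begin{equation}\label{key}
\partial_tW\ge1-(1+w)(1-s-w)=s+sw+w^2\ge s-\tfrac12s^2+\tfrac12w^2 .
\end{equation}

\step{Step 3. Integral bounds.}
Integrating~\eqref{key} in $\xi$, we get
\begin{equation}\label{Ip}
I'\ge\tfrac12\norm w_{L^2}^2-C|D| .
\end{equation}
We have $D'(0)=\mu D_o>0$. As long as $D$ increases, \eqref{Ip} gives $I(t)\ge-CtD(t)$, and so $D'\ge(\mu-CT)D$. For small $T$, it follows that $D$ is strictly increasing on all of $[0,T]$.

By~\eqref{ode}, $\int_0^tI\le D(t)$. By~\eqref{key}, the negative part of $W$ satisfies $\norm{W^-(t)}_{L^1}\le CD(t)$. Using $\norm W_{L^1}=I+2\norm{W^-}_{L^1}$ and integrating~\eqref{Ip} twice, we conclude that
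\begin{equation}\label{int}
\int_0^t\norm{W(t')}_{L^1}\,dt'+\int_0^t(t-t')\,\norm{w(t')}_{L^2}^2\,dt'\le CD(t).
\end{equation}

\step{Step 4. The shift grows at a rate independent of $D_o$.}
Suppose that $D(t)\le d_n$, and let $\bar\xi$ be the left endpoint of a gap of stage $n$. Then $s(t',\bar\xi)=\omega(D(t'))\in[0,1]$ for $t'\le t$. By~\eqref{key}, $W(t,\xi)\ge\int_0^t(s-\frac12s^2)(t',\xi)\,dt'$ for a.e.\ $\xi$, hence for all $\xi$ by continuity. So
\[
W(t,\bar\xi)\ge\frac12\int_0^t\omega(D)\,dt' .
\]
Let $B$ be the interval remaining at stage $n$ whose right endpoint is $\bar\xi$. Then
\[
|B|\,W(t,\bar\xi)\le\int_B|W|\,d\xi+2^{-n}\int_B|w|\,d\xi .
\]
These $2^{n-1}$ intervals are disjoint subsets of $[0,1]$, of total length at least $1/4$. Summing over them, we get
\begin{equation}\label{poi}
\frac18\int_0^t\omega(D)\,dt'\le\norm{W(t)}_{L^1}+\sqrt{2d_n}\,\norm{w(t)}_{L^2}.
\end{equation}

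Now suppose that $d_{n+1}\le D\le d_n$ on an interval $[t_1,t_1+3\tau]\subset[0,T]$, and integrate~\eqref{poi} over its middle third. The left-hand side gives at least $\tau^2\omega(d_{n+1})/8\ge\tau^2\omega(d_n)/32$. For the right-hand side we use~\eqref{int} at time $t_1+3\tau$, which shows that
\[
\int_{t_1+\tau}^{t_1+2\tau}\norm W_{L^1}\,dt\le Cd_n,\qquad
\Big(\int_{t_1+\tau}^{t_1+2\tau}\norm w_{L^2}\,dt\Big)^2\le\tau\int_{t_1+\tau}^{t_1+2\tau}\norm w_{L^2}^2\,dt\le Cd_n .
\]
Hence $\tau^2\omega(d_n)\le Cd_n$. That is, $D$ spends a time at most $C\sqrt{d_n/\omega(d_n)}$ in $[d_{n+1},d_n]$. Since $D$ is positive and increasing,
\begin{equation}\label{esc}
D(t)\ge d_n\qquad\text{whenever}\qquad C\sum_{j\ge n}\sqrt{d_j/\omega(d_j)}<t\le T .
\end{equation}

\step{Step 5. Conclusion.}
As $D_o\to0$, the shifted data converge uniformly to~\eqref{dat}. By Theorem~\ref{thm:ex}(i) and Lemma~\ref{lem:comp}, a subsequence of the shifted solutions converges to a solution with datum~\eqref{dat}. It satisfies $\rho^1(t,\xi)=f(\xi+D(t))$, where $D$ obeys~\eqref{esc}. By~\eqref{ser}, $D(t)>0$ for all $t\in(0,T]$, so this solution differs from the one in Step~1. By Proposition~\ref{prop:eq}, both are solutions in the sense of~\cite{CGN}. \qed

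\end{document}
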